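# Which derivators have models?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Renaudin identified combinatorial model categories with the derivators that admit a small presentation. We characterize these derivators intrinsically: they are the strong derivators with a small generating set of compact objects. In particular, every strong stable derivator with well generated base comes from a combinatorial model category. We then remove presentability altogether. Bicomplete ∞-categories are biequivalent to strong derivators, through the canonical 2-functor, exactly when the size of the universe is weakly compact. Finally, every strong derivator has a model exactly when lim⁴ vanishes on universe-length towers of small abelian groups.

## 1. Introduction

### Conventions

Fix a strongly inaccessible cardinal $\kappa$. "Small" refers to the universe $V_\kappa$. A *tower* is a diagram indexed by $\kappa^{op}$.

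A *prederivator* is a 2-functor $\mathbb D:\mathrm{Cat}^{op}\to\mathrm{CAT}$ defined on all small categories. Morphisms are pseudonatural transformations, and 2-morphisms are modifications. A *derivator* satisfies the usual axioms:

* (Der1) it takes small coproducts to products;
* (Der2) isomorphisms are detected pointwise;
* (Der3, Der4) left and right Kan extensions exist and are pointwise.

It is *strong* if each functor $\mathbb D(A\times[1])\to\mathbb D(A)^{[1]}$ is full and essentially surjective. We write $e$ for the terminal category and $x_I$ for the constant $I$-diagram at $x$.

For an ∞-category $C$, put $(\mathrm{Ho}\,C)(A)=h\mathrm{Fun}(A,C)$. If $C$ is bicomplete, this is a strong derivator [GPS, A1]. A *model* of $\mathbb D$ is an ∞-category $C$ with $\mathrm{Ho}\,C\simeq\mathbb D$. Models and values of derivators are assumed locally small, with at most $\kappa$ isomorphism classes of objects. Auxiliary objects, such as limits of towers, may be larger.

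Renaudin uses $A^{op}$ in place of $A$ and states (Der1) for finite coproducts. His derivators of small presentation satisfy our axioms.

### Previous results

Renaudin [R, Theorems 3.3.2 and 3.4.4] proved that the pseudo-localization of combinatorial model categories at the Quillen equivalences is biequivalent to the 2-category of derivators *of small presentation* and adjunctions. These are, by definition, the localizations of presheaf derivators at sets of maps. Thus a model is essentially part of the hypothesis.

The main later results are the following.

* Pavlov [P] identified combinatorial model categories with presentable ∞-categories. See [Ara] for multiplicative versions.
* Arlin [A1] proved that $\mathrm{Ho}$ is an equivalence on hom-categories between *small* ∞-categories, and that it always reflects equivalences. He singled out the description of its essential image as the key remaining question.
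* The image up to isomorphism is described in [FKR]. Arlin's thesis [A2] uses Brown representability to give conditions under which a prederivator, or a small part of a derivator, has a model. Kaledin [Ka] characterizes small ∞-categories by a modified system of axioms.
* Marelli [M] sought an intrinsic formulation of small presentation and obtained a necessary condition.
* Lagkas-Nikolos [LN] constructed derivators that are not strong, and so have no model.

### New results

Let $\lambda<\kappa$ be regular. Call $g\in\mathbb D(e)$ *$\lambda$-compact* if
$$\operatorname{colim}_{j}\mathbb D(I)(g_I,Y_j)\longrightarrow \mathbb D(I)(g_I,\operatorname{hocolim}_JY)$$
is bijective for every finite poset $I$, every small $\lambda$-directed poset $J$ and every $Y\in\mathbb D(I\times J)$. Call $g$ *compact* if this holds for some $\lambda$.

A set $G$ of objects *generates* $\mathbb D$ if a morphism $t$ of $\mathbb D(e)$ is invertible whenever $\mathbb D(I)(g_I,t_I)$ is bijective for all $g\in G$ and all small $I$.

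**Theorem A.** *For a derivator $\mathbb D$, the following are equivalent.*

1. *$\mathbb D$ is of small presentation.*
2. *$\mathbb D$ has a presentable model.*
3. *$\mathbb D$ is strong and has a small generating set of compact objects.*

*Hence Renaudin's pseudofunctor is a biequivalence onto the derivators satisfying (3).*

**Corollary B.** *Let $\mathbb D$ be a strong stable derivator such that the triangulated category $\mathbb D(e)$ is well generated, for example compactly generated. Then $\mathbb D$ is the derivator of a stable combinatorial model category, unique up to a zigzag of Quillen equivalences.*

The next two theorems assume no generators.

**Theorem C.** *The following are equivalent.*

1. *$\kappa$ is weakly compact.*
2. *$\mathrm{Ho}$ is a biequivalence from the homotopy 2-category of bicomplete ∞-categories and all functors to the 2-category of strong derivators.*
3. *The same holds with left adjoints as 1-morphisms on both sides.*
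4. *For every stable bicomplete $E$, the map $\operatorname{Aut}_{h\mathrm{Fun}(E,E)}(\mathrm{id})\to\operatorname{Aut}(\mathrm{id}_{\mathrm{Ho}\,E})$ is injective.*

**Theorem D.** *The following are equivalent.*

1. *Every strong derivator has a model.*
2. *Every strong stable derivator has a model.*
3. *$\lim^4A=0$ for every tower $A$ of small abelian groups.*

*These conditions hold if $\kappa$ is weakly compact. If $V=L$, they hold only in that case.*

For example, if $V=L$ and $\kappa$ is the least inaccessible, there is a strong stable derivator with no model. I do not know whether D(3) implies weak compactness in ZFC.

To my knowledge, the implication (3)⇒(2) of Theorem A, Corollary B, and Theorems C and D are new. The auxiliary Proposition 3.1 is close to results of [A2] and [Ka], and its proof follows Brown's classical strategy. We prove it in full because we need a cocontinuous version that assumes only strongness.

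## 2. Tools

Write $\mathcal P(A)$ for presheaves of spaces and $y$ for the Yoneda embedding. We quote four results.

* **(Q1)** [C1, Corollaire 3.26]. For a derivator $\mathbb D$ and a small category $A$, evaluation at $y$ is an equivalence from the category of cocontinuous morphisms $\mathrm{Ho}\,\mathcal P(A)\to\mathbb D$ to $\mathbb D(A)$.
* **(Q2)** [A1, second main result]. For small ∞-categories $Q,R$, the functor $h\mathrm{Fun}(Q,R)\to\operatorname{Hom}(\mathrm{Ho}\,Q,\mathrm{Ho}\,R)$ is an equivalence.
* **(Q3)** [D; HTT, A.3.7.6]. Presentable ∞-categories are exactly those underlying combinatorial model categories. Each is a localization of some $\mathcal P(A)$, with $A$ an ordinary small category, at a small set of maps.
* **(Q4)** [C2, Theorem 7.6.10, dual form]. A right exact functor between finitely cocomplete ∞-categories is an equivalence if it is an equivalence on homotopy categories.

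In (Q4), "an equivalence" may be replaced twice by "fully faithful". Indeed, fullness on homotopy categories lets us lift spans. So the essential image is closed under finite colimits, and (Q4) applies to it.

We also use elementary facts from [G]. Each shift $\mathbb D^A=\mathbb D(A\times-)$ is a derivator. Restrictions and left Kan extensions are cocontinuous morphisms between shifts. Homotopy pushouts of isomorphisms are isomorphisms. By (Q1), cofinal functors do not change homotopy colimits.

An *embedding* is a levelwise fully faithful morphism. Given an embedding $\mathrm{Ho}\,R\to\mathbb D$, call a cocone $Y\to c_J$ in $R$ a *$\mathbb D$-colimit* if its image is a homotopy colimit cocone.

**Lemma 2.1.** *(a) If $\mathrm{Ho}\,f$ is an embedding, then $f$ is fully faithful.*

*(b) A $\mathbb D$-colimit is a colimit in $R$, and dually for limits. In particular, models of derivators are bicomplete.*

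*Proof.* The morphisms $x_I\to x'_I$ in $(\mathrm{Ho}\,R)(I)$ form the set $[\,|I|,\operatorname{Map}(x,x')]$. Every small space has the form $|I|$, so Yoneda's lemma gives (a).

For (b), apply $[\,|I|,-]$ to $\operatorname{Map}(c,d)\to\operatorname{Map}(Y,d_J)$. The result is
$$\mathbb D(I)(c_I,d_I)\to\mathbb D(I\times J)(Y_I,d_{I\times J}).$$
This is bijective because $c_I=\operatorname{hocolim}_JY_I$. ∎

## 3. Local models

In this section $\mathbb D$ is a strong derivator. For a set $S$ of objects of $\mathbb D(e)$, let $\mathbb D_S\subset\mathbb D$ be the full sub-prederivator of diagrams whose values are isomorphic to objects of $S$.

**Proposition 3.1.** *For every small $S$ there are a small ∞-category $Q$ and a cocontinuous morphism $\mathrm{Ho}\,\mathcal P(Q)\to\mathbb D$ that restricts to an equivalence $\mathrm{Ho}\,Q\simeq\mathbb D_S$.*

We call $Q$ a *local model* for $S$. Let $\Lambda\subset[1]^2$ be the span category.

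**Lemma 3.2.** *The functor $\mathbb D(A\times\Lambda)\to\mathbb D(A)^\Lambda$ is full and essentially surjective. Consequently, cocartesian squares give weak pushouts in $\mathbb D(A)$.*

*Proof.* By shifting, assume $A=e$. For $0:e\to[1]$, the object $0_*c$ has underlying arrow $c\to *$. Given $b\leftarrow a\to c$, lift $a\to b$ to $U\in\mathbb D([1])$. The map $a\to c$ is adjoint to a map $U\to0_*c$. Lift this to $\mathbb D([1]^2)$ and restrict to $\Lambda$.

For fullness, right Kan extend two coherent spans to squares. Their underlying arrows in $\mathbb D([1])$ have the form $U\to0_*c$ and $U'\to0_*c'$. A map of underlying spans gives $0_*c\to0_*c'$ and, by strongness, a map $U\to U'$. The resulting square commutes by adjunction. Strongness lifts it to a morphism of $\mathbb D([1]^2)$.

The last assertion is fullness for maps into constant spans. ∎

For presentable $C$, let $H(C)$ be the category of cocontinuous morphisms $\mathrm{Ho}\,C\to\mathbb D$. A *chart* is a pair $(C,F)$ with $F\in H(C)$. An *extension* of it is a chart $(C',F')$ with a cocontinuous functor $v:C\to C'$ such that $F'v\cong F$.

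**Lemma 3.3.**

*(a) Let $L:C\to C'$ be the localization at a small set $W$. Then $L^*:H(C')\to H(C)$ is fully faithful, and its essential image consists of the $F$ that invert $W$.*

*(b) Every small family of charts has a common extension.*

*(c) Every span $F_1\leftarrow F_0\to F_2$ in $H(C)$ can be completed to a commutative square in $H(C)$ whose value at each object of $C$ underlies a cocartesian square.*

*Proof.* (a) Let $R$ be the fully faithful right adjoint of $L$. Formally, precomposition with $L$ is fully faithful on morphisms of prederivators.

Suppose $F$ inverts $W$. The maps inverted by $F$ satisfy two-out-of-three. By cocontinuity and (Der2), they are closed under pushouts and under colimits in the arrow category. They therefore include the units $c\to RLc$ [HTT, 5.5.4.15]. By (Der2), $F\cong(FR)L$. Finally, $FR$ is cocontinuous because $F$ and $L$ are, and $L$ is levelwise essentially surjective.

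(b) Given $(C_i,F_i)$, choose localizations $L_i:\mathcal P(A_i)\to C_i$ as in (Q3). By (Q1) and (Der1), the $F_iL_i$ are the restrictions of one element of $H(\mathcal P(\coprod A_i))$. By (a), it descends to $\prod C_i$. The extension functors $C_i\to\prod C_i$ insert initial objects in the other coordinates.

(c) Write $C$ as the localization of $\mathcal P(A)$ at $W$. By (Q1) we get a span in $\mathbb D(A)$, which lifts to $\mathbb D^\Lambda(A)$ by Lemma 3.2. By (Q1) for $\mathbb D^\Lambda$, the lift defines a cocontinuous morphism $\mathrm{Ho}\,\mathcal P(A)\to\mathbb D^\Lambda$. It inverts $W$ by (Der2), so it descends to $C$. Its underlying span is isomorphic to the given one. Now left Kan extend to $\mathbb D^{[1]^2}$ and evaluate at the four vertices. ∎

For $x,x':K\to C$, say that $F$ is *full at $(x,x')$* if every morphism $Fx\to Fx'$ in $\mathbb D(K)$ comes from a morphism $x\to x'$. This property passes to extensions.

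**Lemma 3.4.** *Given a chart $(C,F)$ and a small family of pairs $x_i,x_i':K_i\to C$, there is an extension that is full at the images of all these pairs.*

*Proof.* Take a disjoint union with one copy of $K_i$ for each morphism $Fx_i\to Fx'_i$. By (Der1), it suffices to treat one pair $x,x':K\to C$ and one morphism $\varphi:Fx\to Fx'$. We must lift $\varphi$ under some isomorphism $F\cong F'v$.

Let $u:\mathcal P(K)\to C$ be cocontinuous with $uy=x\sqcup x'$. By (Q1), there is a morphism $\psi:Fu\to G$ in $H(\mathcal P(K))$ whose value at $y$ is
$$(\varphi,1):Fx\sqcup Fx'\to Fx'.$$

Let $B$ be the ∞-category of triples $(m,c,um\to c)$ with $m\in\mathcal P(K)$ and $c\in C$. It is presentable, with colimits computed componentwise [HTT, 5.5.3.13]. Let $q$ and $p$ be its projections to $\mathcal P(K)$ and $C$, and let $\tau:uq\to p$ be the tautological transformation. Lemma 3.3(c), applied to
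$$Fp\xleftarrow{\ F\tau\ }Fuq\xrightarrow{\ \psi q\ }Gq,$$
gives $F_3\in H(B)$ and maps $a:Fp\to F_3$, $b:Gq\to F_3$.

The functor $i:C\to B$, $c\mapsto(\varnothing,c)$, is cocontinuous. Since $\psi qi$ is a map between initial objects, $ai:F\to F_3i$ is invertible.

Let $z=(y,x\sqcup x',\mathrm{id}):K\to B$. Since $\tau_z$ is the identity, $b_z$ is invertible and $a_z=b_z\circ(\varphi,1)$. The coproduct inclusions define $s:ix\to z$ and $t:ix'\to z$. Naturality of $a$ gives
$$F_3s\circ a_{ix}=b_z\circ\varphi,\qquad F_3t\circ a_{ix'}=b_z.$$
Thus $F_3t$ is invertible. Let $L$ be the localization of $B$ at the components of $t$. By Lemma 3.3(a), $F_3\cong F'L$. Then $v=Li$ is an extension, and $(Lt)^{-1}\circ Ls$ lifts $\varphi$. ∎

**Lemma 3.5.** *Let $v_n:(C_n,F_n)\to(C_{n+1},F_{n+1})$, for $n<\omega$, be extensions. Then there are a chart $(C,F)$ and extensions $w_n:C_n\to C$ with $w_n\simeq w_{n+1}v_n$.*

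*Proof.* Choose a common extension $w_n:C_n\to C$ and localizations $L_n:\mathcal P(A_n)\to C_n$. The diagrams $w_nL_ny$ and $w_{n+1}v_nL_ny$ have isomorphic images in $\mathbb D(A_n)$. After a further extension, Lemma 3.4 gives morphisms between them that $F$ inverts. Invert their components by Lemma 3.3(a). The two diagrams are now equivalent. The universal properties of $\mathcal P(A_n)$ and $L_n$ give $w_n\simeq w_{n+1}v_n$. ∎

Call $X:\mathrm{Ho}\,Q\to\mathbb D$ *good* if:

* $Q$ is small and has finite colimits;
* $X=Fw$ for a chart $(C,F)$ and a right exact $w:Q\to C$;
* $X_e$ is full and conservative.

**Lemma 3.6.** *For every chart $(C_0,F_0)$ and small full subcategory $R\subset C_0$, there are a good $X:\mathrm{Ho}\,Q\to\mathbb D$ and $r:R\to Q$ with $Xr\cong F_0|_R$.*

*Proof.* We construct extensions $v_n:C_n\to C_{n+1}$ and small full subcategories $Q_n\subset C_n$ closed under finite colimits, with $R\subset Q_0$ and $v_nQ_n\subset Q_{n+1}$. By Lemmas 3.4 and 3.3(a), we can arrange that:

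* $F_{n+1}$ is full at the image of each pair of objects of $Q_n$;
* $v_n$ inverts each morphism of $Q_n$ that $F_n$ inverts.

Put $Q=\operatorname{colim}Q_n$. Lemma 3.5 gives a chart $(C,F)$ and a functor $w:Q\to C$. No further coherence is needed, since $\omega$ is a free category. Every finite diagram in $Q$ comes from some $Q_n$. Hence $Q$ has finite colimits, $w$ is right exact, and $(Fw)_e$ is full and conservative. ∎

**Lemma 3.7.** *If $X$ is good and $X_K$ is full, then $X_K$ is faithful. In particular, $X_e$ is fully faithful.*

*Proof.* Suppose $f,f':x\to x'$ in $h\mathrm{Fun}(K,Q)$ satisfy $Xf=Xf'$. Form the pushout $z$ of
$$x\leftarrow x\sqcup x\xrightarrow{(f,f')}x',$$
with structure map $q:x'\to z$. Then $qf=qf'$. By Lemma 3.2, $Xq$ has a retraction, which by fullness is $Xr$ for some $r$. The functor $X_K$ is conservative because $X_e$ is. So $rq$ is invertible, and $f=f'$. ∎

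*Proof of Proposition 3.1.* Let $X=Fw:\mathrm{Ho}\,Q\to\mathbb D$ be good. We show that it is an equivalence onto $\mathbb D_{X(Q)}$.

Take $x,x':K\to Q$ and $Y\in\mathbb D_{X(Q)}(K)$. By (Q1) and Lemmas 3.3(b) and 3.4, some extension of $(C,F)$ contains a lift of $Y$ and is full at the image of $(x,x')$. Lemma 3.6 then gives a good $X':\mathrm{Ho}\,Q'\to\mathbb D$ and $f:Q\to Q'$ such that:

* $X'f\cong X$;
* $Y\cong X'Y'$ for some $Y':K\to Q'$;
* $X'$ is full at $(fx,fx')$.

Both $X$ and $X'$ preserve initial objects and pushouts, and $X'_e$ is conservative. So $f$ is right exact. By Lemma 3.7, $f$ is fully faithful on homotopy categories. By (Q4), it is fully faithful.

It follows that $X$ is full at $(x,x')$. Since $X'_e$ is fully faithful, the values of $Y'$ lie in the essential image of $f$. Thus $Y'$ factors through $f$ up to equivalence. We have shown that each $X_K$ is full and essentially surjective onto $\mathbb D_{X(Q)}(K)$. It is faithful by Lemma 3.7.

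Now regard $S$ as a discrete category. It defines a chart on $\mathcal P(S)$, so Lemma 3.6 gives a good $X=Fw$ whose essential image contains $S$. Restrict $Q$ to the objects sent into $\mathbb D_S(e)$, and extend $w$ cocontinuously to presheaves. ∎

## 4. Proofs of Theorem A and Corollary B

**Lemma 4.1.** *Let $R$ be a local model, let $g\in R$ be $\lambda$-compact in $\mathbb D$, and let $Y\to c_J$ be a $\lambda$-directed $\mathbb D$-colimit in $R$. Then*
$$\mu:\ M'=\operatorname{colim}_j\operatorname{Map}(g,Y_j)\longrightarrow M=\operatorname{Map}(g,c)$$
*is an equivalence.*

*Proof.* Apply compactness to diagrams constant in $I$. This shows that $[\,|I|,\mu]$ is bijective for each finite poset $I$. So $\mu$ is bijective on components and on free homotopy classes of spheres.

Next we show surjectivity on $\pi_1$. Represent a base point of $M'$ by $g\to Y_{j_0}$, and replace $J$ by the cofinal subposet $J_{\ge j_0}$. The cospan $g_J\to Y\leftarrow g_J$ has homotopy colimit $g\to c\leftarrow g$ over $J$, as one checks at its three vertices. With $P=\operatorname{Map}(g,g)$, compactness says that
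$$\pi_0(P\times_{M'}P)\to\pi_0(P\times_MP)$$
is bijective. Apply this to $(\mathrm{id},\gamma,\mathrm{id})$ for $\gamma\in\pi_1M$. We get $\gamma=a\,\mu(\gamma')\,b$, where $\gamma'\in\pi_1M'$ and $a,b$ come from $\pi_1(P,\mathrm{id})$. Since $P\to M$ factors through $M'$, the loop $\gamma$ lies in the image of $\mu$.

We finish with a classical argument (compare [MMS]). Free homotopy classes of $n$-spheres in a component are the $\pi_1$-orbits in $\pi_n$. Injectivity on orbits shows that $\pi_n\mu$ has trivial kernel. Surjectivity on orbits and on $\pi_1$ shows that $\pi_n\mu$ is surjective. ∎

*Proof of Theorem A.* The equivalence of (1) and (2) is Renaudin's theorem together with (Q3).

Assume (2), with model $C$. Choose $\lambda$ such that the $\lambda$-compact objects generate $C$. We have $\mathbb D(I)(g_I,Y)=\pi_0\lim_I\operatorname{Map}(g,Y_i)$, and finite limits of spaces commute with filtered colimits. So these objects are compact in our sense. They generate in our sense by the Yoneda argument of Lemma 2.1. This gives (3).

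Assume (3), with $G$ a small generating set of $\lambda$-compact objects. Let $S$ represent the isomorphism classes in the closure of $G$ under $\lambda$-small coproducts and homotopy pushouts. This closure is reached in $\lambda$ steps, and each step is essentially small by Proposition 3.1. So $S$ is small.

By Lemma 2.1(b), these coproducts and pushouts are colimits in any local model containing $S$. Since $\lambda$-small limits of spaces commute with $\lambda$-directed colimits, we obtain:

$(*)$ In any local model containing $S$, the conclusion of Lemma 4.1 holds for all $g\in S$.

Take $Q$ and $F:\mathrm{Ho}\,\mathcal P(Q)\to\mathbb D$ from Proposition 3.1 for $S$. Then $Q$ has $\lambda$-small colimits, so $C=\operatorname{Ind}_\lambda Q$ is presentable. It consists of the presheaves that send $\lambda$-small colimits to limits. These are exactly the $\lambda$-directed colimits of representables [HTT, 5.3.5.4 and 5.5.1.1]. We prove that $F$ restricts to an equivalence $\mathrm{Ho}\,C\to\mathbb D$.

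*Step 1: $\mathrm{Ho}\,R\to\mathbb D_{F(R)}$ is an equivalence for every small full $R$ with $Q\subset R\subset C$.*

Let $R'$ be a local model for $F(R)$. By (Q2), $F|_R$ comes from an essentially surjective functor $f:R\to R'$. By Lemma 2.1(a), $f$ is fully faithful on $Q$.

Write $c\in R$ as a $\lambda$-directed colimit in $\mathcal P(Q)$ of objects $Y_j\in Q$. Since $F$ is cocontinuous, $fY\to(fc)_J$ is a $\mathbb D$-colimit. By $(*)$, the map $\operatorname{Map}(q,c)\to\operatorname{Map}(fq,fc)$ is an equivalence for $q\in Q$. Any $b\in R$ is likewise a colimit of objects of $Q$, and $f$ preserves that colimit by Lemma 2.1(b). Hence $\operatorname{Map}(b,c)\simeq\operatorname{Map}(fb,fc)$, and $f$ is an equivalence.

*Step 2: every $d\in\mathbb D(e)$ lies in the essential image of $C$.*

Let $R'$ be a local model for $S\cup\{d\}$. By (Q2) and Lemma 2.1, $Q$ is a full subcategory of $R'$ closed under $\lambda$-small colimits. So the presheaf $\operatorname{Map}(-,d)|_Q$ belongs to $C$. Write it as the colimit of a $\lambda$-directed diagram $Y:J\to Q$.

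We get a cocone $Y\to d_J$ in $R'$. It induces a morphism $t:c\to d$ in $\mathbb D(e)$, where $c=\operatorname{hocolim}FY\cong F(\operatorname{colim}Y)$. Embed $R'$ fully faithfully in a local model that also contains $c$. For $g\in G$, consider
$$\operatorname{colim}_j\operatorname{Map}(g,Y_j)\to\operatorname{Map}(g,c)\to\operatorname{Map}(g,d).$$
The composite is an equivalence by the choice of $Y$. The first map is one by Lemma 4.1. So $\operatorname{Map}(g,t)$ is an equivalence, and every $\mathbb D(I)(g_I,t_I)$ is bijective. Since $G$ generates, $t$ is invertible.

Any two small diagrams involve only a small set of objects. So the two steps prove (2). ∎

*Proof of Corollary B.* Write $[-,-]$ for morphisms in $\mathcal T=\mathbb D(e)$. By [K1, Theorem A], there are a regular $\lambda$ and a small set $S_0$ such that:

* (G1) if $[s,x]=0$ for all $s\in S_0$, then $x=0$;
* (G2) the maps that are surjective on every $[s,-]$ are closed under coproducts;
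* (G3) every map from an $s\in S_0$ to a coproduct factors through a $\lambda$-small subcoproduct.

We use two further theorems of Krause. First, let $\mathcal S$ consist of the $\lambda$-small coproducts of objects of $S_0$. Let $\mathcal A$ be the category of functors $\mathcal S^{op}\to\mathrm{Ab}$ preserving $\lambda$-small products. Then the restricted Yoneda functor $U:\mathcal T\to\mathcal A$ preserves coproducts [K1, Theorem C]. Second, a set satisfying (G1) and (G2) lies in no proper localizing subcategory [K2].

Let $J$ be $\lambda$-directed, so that $J$-colimits in $\mathcal A$ are pointwise. For $Y\in\mathbb D(J)$, consider
$$\operatorname{colim}_jU(Y_j)\to U(\operatorname{hocolim}Y).$$
Both sides preserve coproducts and are pointwise homological. So the $Y$ for which this map is invertible on all suspensions and desuspensions form a localizing subcategory. It contains each $j_!x$, whose value is $x$ on $J_{\ge j}$ and zero elsewhere. By adjunction, the objects $j_!s$ satisfy (G1) and (G2) in $\mathbb D(J)$. Hence the map is always invertible.

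Let $I$ be a finite poset. Let $\mathcal C_I\subset\mathbb D(I)$ consist of the $P$ for which $\mathbb D(I)(P,-)$ takes $\lambda$-directed homotopy colimits to colimits. This is a triangulated subcategory, it contains each $i_!\mathcal C_e$, and we have shown $S_0\subset\mathcal C_e$.

Every $P$ with values in $\mathcal C_e$ belongs to $\mathcal C_I$. To see this, induct on the size of the upward closure $I'$ of its support. For $i$ minimal in $I'$, the cone of $i_!P_i\to P$ has values in $\mathcal C_e$ and is supported in $I'\setminus\{i\}$.

Thus the objects $\Sigma^ns$, for $n\in\mathbb Z$ and $s\in S_0$, are $\lambda$-compact. They generate by (G1), so Theorem A applies. Uniqueness follows from [R, Proposition 2.3.5 and Theorem 3.3.2]. ∎

## 5. From local to global models

For a tower $A$ of small abelian groups, put $A^+_\alpha=\prod_{\beta\le\alpha}A_\beta$. This is a tower of small groups containing $A$. It is right Kan extended from the discrete set $\kappa$, so its higher derived limits vanish.

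Recall that an inaccessible $\kappa$ is weakly compact exactly when every tree of height $\kappa$ with small levels has a cofinal branch.

**Lemma 5.1.**

*(a) If $\kappa$ is weakly compact, then $\pi_0\lim X\to\lim\pi_0X$ is bijective for every tower $X$ of small spaces. In particular, D(3) holds.*

*(b) If D(3) holds, every tower of small, nonempty, 2-connected spaces has nonempty limit.*

*Proof.* (a) First suppose all $X_\alpha$ are nonempty. Pull back the universal left fibration along $X$. Its sections over the ordinals $\alpha^{op}$, for $\alpha<\kappa$, form a tree with small levels. The levels are nonempty because $[0,\alpha]^{op}$ has an initial object. A cofinal branch is a global section, so $\lim X\ne\varnothing$.

Applying this to towers of components gives surjectivity. Applying it to towers of path spaces gives injectivity. Finally, $\lim^4A=\pi_0\lim K(A,4)$.

(b) Dimension shifting along $A\subset A^+$ shows that $\lim^m$ vanishes on towers of small groups for all $m\ge4$. For $n\ge3$, the obstruction to lifting a point of $\lim\tau_{\le n-1}X$ to $\lim\tau_{\le n}X$ lies in $\lim^{n+1}\pi_nX=0$ [HTT, §7.2.2]. Start from $\tau_{\le2}X=*$ and lift successively. This gives a point of $\lim_n\lim\tau_{\le n}X=\lim X$. ∎

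Let $\mathbf P$ be the (2,1)-category of prederivators, regarded as an ∞-category. Colimits of chains of embeddings are computed levelwise as increasing unions. They are also bicolimits in the 2-category of prederivators.

**Proposition 5.2.** *If D(3) holds, every strong derivator has a model.*

*Proof.* Choose an increasing chain of small sets $S_\alpha$, for $\alpha<\kappa$, that exhausts the isomorphism classes of $\mathbb D(e)$. Since $\kappa$ is regular, $\mathbb D=\bigcup\mathbb D_{S_\alpha}$. Form the pullback of ∞-categories
$$\mathcal X=\kappa\times_{\mathbf P}\mathrm{Cat}_\infty.$$
Its objects are triples $(\alpha,Q,\mathrm{Ho}\,Q\simeq\mathbb D_{S_\alpha})$.

The fibres of $\mathcal X\to\kappa$ are nonempty by Proposition 3.1. By (Q2), their mapping spaces are homotopy fibres of maps
$$\operatorname{Map}(Q,R)\to\tau_{\le1}\operatorname{Map}(Q,R).$$
These are small, nonempty and simply connected. So each fibre of $\mathcal X\to\kappa$ is an essentially small 2-connected ∞-groupoid.

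Given a local model $R$ for $S_\beta$ and $\alpha\le\beta$, let $R'\subset R$ be the full subcategory corresponding to $S_\alpha$. This inclusion is a cartesian arrow of $\mathcal X$. Indeed, factoring through $R'$ and factoring through $\mathrm{Ho}\,R'$ are the same condition on objects. Thus $\mathcal X\to\kappa$ is a right fibration.

By Lemma 5.1(b), it has a section. This is a chain $Q_\bullet:\kappa\to\mathrm{Cat}_\infty$ with an equivalence of chains $\mathrm{Ho}\,Q_\bullet\simeq\mathbb D_{S_\bullet}$. Its transition functors are fully faithful by Lemma 2.1(a). Every small diagram in $C=\operatorname{colim}Q_\alpha$ lies in some $Q_\alpha$. Hence $\mathrm{Ho}\,C\simeq\operatorname{colim}\mathrm{Ho}\,Q_\alpha\simeq\mathbb D$. ∎

**Proposition 5.3.** *Let $\kappa$ be weakly compact, and let $C,E$ satisfy our size conventions. Then $h\mathrm{Fun}(C,E)\to\operatorname{Hom}(\mathrm{Ho}\,C,\mathrm{Ho}\,E)$ is an equivalence.*

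*Proof.* Write $C$ as an increasing union of essentially small full subcategories $C_\alpha$. Put $\mathcal F_\alpha=\mathrm{Fun}(C_\alpha,E)$, which is locally small. Any morphism $\mathrm{Ho}\,C_\alpha\to\mathrm{Ho}\,E$ takes values in an essentially small full subcategory of $E$. So (Q2) identifies our functor with
$$h(\lim\mathcal F_\alpha)\to\lim h\mathcal F_\alpha,$$
where the right side is the pseudolimit.

Lemma 5.1(a), applied to mapping spaces, shows that this functor is fully faithful. Given an object of the right side, take the homotopy fibres of $\mathcal F_\alpha^\simeq\to(h\mathcal F_\alpha)^\simeq$ over it. They form a tower of essentially small nonempty spaces. A point of its limit is a preimage of the object. ∎

## 6. Counterexamples

### A gluing construction

Let $\mathcal V$ be the derived ∞-category of small abelian groups. For a small category $B$, put
$$K=\kappa^{op}\times B,\qquad K_\alpha=[0,\alpha]^{op}\times B.$$
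Let $C_\alpha\subset\mathrm{Fun}(K^{op},\mathcal V)$ consist of the diagrams whose transition maps in the ordinal direction are equivalences from $\alpha$ on. Then $C_\alpha\simeq\mathrm{Fun}(K_\alpha^{op},\mathcal V)$, and $C_\alpha$ is closed under small limits and colimits. Put $C=\bigcup C_\alpha$. The functor $\rho(k)=\mathbb Z[K(-,k)]$ sends $K_\alpha$ into $C_\alpha$.

Since $C_\alpha\simeq\mathcal P(K_\alpha)\otimes\mathcal V$, restriction along $\rho$ identifies $\mathcal V$-linear cocontinuous functors $C_\alpha\to\mathcal V$ with functors $K_\alpha\to\mathcal V$. This is natural in $\alpha$. So a functor $Z:K_\alpha\to\mathcal V$ determines $T_Z:C_\alpha\to\mathcal V$, with $T_Z\rho\simeq Z$. Passing to the limit, $Z:K\to\mathcal V$ determines $T_Z:C\to\mathcal V$.

In either case, let $E(Z)$ be the ∞-category of triples $(c,d,T_Zc\to d)$. It is stable, bicomplete and locally small, with $\kappa$ isomorphism classes. Limits and colimits are computed on $c$ and $d$. The construction is functorial for equivalences of $Z$. Restricting $Z$ to a smaller $K_\alpha$ gives a full subcategory closed under limits and colimits.

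Put $z=(0,\mathbb Z)$ and $g(k)=(\rho k,Z(k),\mathrm{id})$. Naturally in $Z$, the mapping spectra are
$$\operatorname{map}(z,z)=\mathbb Z,\qquad \operatorname{map}(gk,gk')=\mathbb Z[K(k,k')],\qquad \operatorname{map}(z,gk)=Z(k).\tag{6.1}$$

### An automorphism invisible to the derivator

**Proposition 6.1.** *If $\kappa$ is not weakly compact, then C(4) fails.*

*Proof.* Choose a tree of height $\kappa$ with small levels $\Theta_\alpha$ and no cofinal branch. Then $\lim\mathbb Z[\Theta_\alpha]=0$. Indeed, in a compatible family the sizes of the supports are finite and nondecreasing, hence eventually constant. From then on the supports map bijectively to each other. If nonempty, they would give a cofinal branch.

Let $A_\alpha$ be the kernel of the augmentation $\mathbb Z[\Theta_\alpha]\to\mathbb Z$. The connecting map $\mathbb Z\to\lim^1A$ is injective, so there is a nonzero $\xi\in\lim^1A$.

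Take $B=e$, $Z=\mathbb Z\oplus A[2]$ and $E=E(Z)$. Regard $\xi$ as a loop in $\operatorname{Map}(\mathbb Z,A[2])$. The map
$$u\longmapsto\begin{pmatrix}1&0\\u&1\end{pmatrix}$$
turns it into a loop $\ell$ in $\operatorname{Aut}(Z)$. Let $\nu\in\pi_1\operatorname{Aut}(E)$ be the induced automorphism of $\mathrm{id}_E$.

The loop $\ell$ is null over each $K_\alpha$, because $\operatorname{Map}(\mathbb Z,A[2]|_{K_\alpha})=K(A_\alpha,2)$. Every small diagram in $E$ lies in some $E(Z|_{K_\alpha})$. Hence $\mathrm{Ho}\,\nu$ is the identity.

It remains to show $\nu\neq1$. Let $\mathcal G$ be the homotopy fibre over $(z,g)$ of the evaluation map
$$\operatorname{Aut}(E)\to(E\times\mathrm{Fun}(K,E))^\simeq.$$
By (6.1), the automorphism spaces of $z$ and $g$ are discrete. So the base has trivial $\pi_2$ at $(z,g)$, and $\pi_1\mathcal G\to\pi_1\operatorname{Aut}(E)$ is injective.

Since $z$ and $g$ are natural in $Z$, the map $\operatorname{Aut}(Z)\to\operatorname{Aut}(E)$ lifts to $\mathcal G$. The resulting action on $\operatorname{map}(z,g)=Z$ is the tautological one. Acting by $\ell$ on the point $(1,0)\in\lim\Omega^\infty Z$ gives the loop $(1,\xi)$, which is not null. So $\ell$ is nontrivial in $\pi_1\mathcal G$, and $\nu\ne1$. ∎

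### A strong stable derivator without a model

**Proposition 6.2.** *If $\lim^4A\neq0$ for some tower $A$ of small abelian groups, then some strong stable derivator has no model.*

*Proof. Step 1: a tower with empty limit.* Fix $0\ne\xi\in\lim^4A$. Iterating $A\subset A^+$ gives an acyclic resolution $I^\bullet$ by towers of small groups. Represent $\xi$ by a map from the constant tower $\mathbb Z$ to the 4-cocycles, and pull back $I^3$ along it. We get an exact sequence of towers of small groups
$$0\to A\to N^0\to N^1\to N^2\to N^3\to\mathbb Z\to0.$$
This gives a fibre sequence $A[3]\to N[3]\to\mathbb Z$ whose connecting map sends $1$ to $\pm\xi$.

Let $X_\alpha\subset\Omega^\infty(N_\alpha[3])$ be the component of $1\in\mathbb Z$. Each $X_\alpha$ is 2-connected. Since $\xi\neq0$, we have $\lim X=\varnothing$.

*Step 2: the derivator.* Take $B=\Delta$. By the Dold–Kan correspondence, $N$ defines $M:K\to\mathrm{Ab}$ with $\operatorname{holim}_\Delta M(\alpha,-)\simeq N_\alpha$, naturally in $\alpha$. Therefore
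$$\operatorname{Map}_{\mathrm{Fun}(K_\alpha,\mathcal V)}(\mathbb Z,M[3])\simeq\Omega^\infty(N_\alpha[3]).$$
For $x\in X_\alpha$, let $Z_x:K_\alpha\to\mathcal V$ be the fibre of $x:\mathbb Z\to M[3]$.

Let $\mathcal X\to\kappa$ be the right fibration classified by $X$. The assignment $x\mapsto T_{Z_x}$ is a map of towers $X_\alpha\to\mathrm{Fun}(C_\alpha,\mathcal V)^\simeq$. It therefore defines a functor from $\mathcal X$ to ∞-categories over $\mathcal V$. Forming comma categories gives a functor $x\mapsto E(Z_x)$ on $\mathcal X$.

The mapping spaces of $\mathcal X$ over an arrow $\alpha\le\beta$ are path spaces of $X_\alpha$. They are nonempty and simply connected. Since $\mathbf P$ is a (2,1)-category, the functor $x\mapsto\mathrm{Ho}\,E(Z_x)$ factors through a functor $\kappa\to\mathbf P$. Let $\mathbb D$ be its colimit.

The transition morphisms are embeddings that commute with both Kan extensions. Every small set of objects lies in a single stage. So $\mathbb D$ is a strong stable derivator satisfying our size conventions, and its Kan extensions are computed in the stages.

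The objects $z$ and $g(k)$, and the fibre sequences $M[2]\to Z_x\to\mathbb Z$, are natural in $x$. They give an object $z\in\mathbb D(e)$ and a functor $g:K\to\mathbb D(e)$ with three properties.

1. $[\Sigma^ngk,gk']=0$ for $n\ne0$.
2. The functor $k\mapsto[\Sigma^nz,gk]$ is $\mathbb Z$ for $n=0$, is $M$ for $n=2$, and is zero otherwise.
3. Each $g(\alpha,-)$ underlies some $G_\alpha\in\mathbb D(\Delta)$ with $[\Sigma^{-1}z,\operatorname{holim}G_\alpha]=0$.

The first two follow from (6.1). For the third, compute in $E(Z_x)$ with $x\in X_\alpha$. There $\operatorname{map}(z,\lim_\Delta g(\alpha,-))$ is the fibre of $x:\mathbb Z\to N_\alpha[3]$. This map is bijective on $\pi_0$, so the fibre has $\pi_{-1}=0$.

*Step 3: there is no model.* Suppose $\mathbb D\simeq\mathrm{Ho}\,E$. By Lemma 2.1, $E$ is bicomplete. It is stable because $\mathbb D$ is.

By property 1, the full subcategory of $E$ on the objects $gk$ has discrete mapping spaces. So $g$ lifts to $\tilde g:K\to E$, and necessarily $\tilde g(\alpha,-)\cong G_\alpha$.

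By property 2, Postnikov truncation gives a fibre sequence of $K$-diagrams of spectra
$$\operatorname{map}_E(z,\tilde g)\to\mathbb Z\to M[3].$$
Taking limits over $\Delta$ gives a map of towers of spectra $\mathbb Z\to N[3]$. By property 3, it is surjective on $\pi_0$ at every level. So the image of $1$ or of $-1$ is a point of $\lim X$. This contradicts Step 1. ∎

### Conclusion

*Proof of Theorem C.* The implication (1)⇒(2) follows from Lemma 5.1(a), Propositions 5.2 and 5.3, and Lemma 2.1(b). A biequivalence preserves and reflects left adjoints, so (2)⇒(3). Identity functors are left adjoints, so (3)⇒(4). Proposition 6.1 gives (4)⇒(1). ∎

*Proof of Theorem D.* The implication (1)⇒(2) is trivial. Proposition 6.2 gives (2)⇒(3), and Proposition 5.2 gives (3)⇒(1). Weak compactness implies (3) by Lemma 5.1(a).

For the last assertion we use a theorem of Bergfalk and Lambie-Hanson [BL, §§2–3]. If $V=L$, $n\ge1$, and $\lambda\ge\aleph_n$ is regular and not weakly compact, then there is a nontrivial $n$-coherent family of $\mathbb Z$-valued functions of height $\lambda$. Equivalently,
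$$\lim\nolimits^n_{\alpha<\lambda}\ \bigoplus_{\beta<\alpha}\mathbb Z\ \neq\ 0.$$
Take $n=4$ and $\lambda=\kappa$. ∎
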